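\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Ent}{{\rm Ent}}

\title{A telescoping proof of Johnson's discrete log-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
We give a short and elementary proof of Johnson's modified logarithmic Sobolev inequality for
$c$-log-concave probability mass functions on the non-negative integers, with the same hypothesis and the
same constant. In place of the Markov semigroup, the proof uses an explicit recursion and a finite
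telescoping sum. We show that the argument also applies to mass functions with finite support, and to a
weighted form of the inequality.
\end{abstract}

\section{Introduction and main results}

Bakry and \'{E}mery \cite{bakry} showed that a probability density $e^{-U}$ with $U'' \geq c > 0$ satisfies
a log-Sobolev inequality, by differentiating the entropy twice along a diffusion semigroup.
Cordero-Erausquin \cite{cordero} later gave a direct proof by mass transport, in which nothing evolves in
time. We recall the idea in Section \ref{sec:cont}.

On $\Z_+ = \{0,1,2,\ldots\}$, Caputo, Dai Pra and Posta \cite{caputo} developed the semigroup method for
birth and death chains. Johnson \cite{johnson} refined their calculation to extend Wu's sharp inequality for
the Poisson law \cite{wu} to all mass functions with the following property. Here and below $c > 0$, and we
set $V(-1) = 0$.

\begin{condition}[$c$-log-concavity] \label{cond:clc}
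A probability mass function $V$ which is positive on $\Z_+$ is $c$-log-concave if
\begin{equation} \label{eq:clc}
\frac{V(x)}{V(x+1)} - \frac{V(x-1)}{V(x)} \geq c \qquad \mbox{for all $x \in \Z_+$.}
\end{equation}
\end{condition}

For a positive function $f$, let $\mu_{V,f} = \sum_{x} V(x) f(x)$ be its mean and let
$\Ent_V(f) = \sum_{x} V(x) f(x) \log f(x) - \mu_{V,f} \log \mu_{V,f}$ be its entropy. Our purpose is to
give a direct proof of the main result of \cite{johnson}.

\begin{theorem}[Johnson {\cite[Theorem 1.3]{johnson}}] \label{thm:lsi}
If $V$ satisfies Condition \ref{cond:clc}, then every $f: \Z_+ \to (0,\infty)$ satisfies
\begin{equation} \label{eq:lsi}
\Ent_V(f) \leq \frac{1}{c} \sum_{x=0}^\infty V(x) f(x+1)
\left( \log \left( \frac{f(x+1)}{f(x)} \right) - 1 + \frac{f(x)}{f(x+1)} \right).
\end{equation}
In particular, $\mu_{V,f}$ and $\Ent_V(f)$ are finite whenever the right-hand side is finite.
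\end{theorem}

The whole proof is contained in Sections \ref{sec:telescope} and \ref{sec:prooflsi}, and uses nothing
beyond one-variable calculus.

\begin{remark} \label{rem:compare}
The argument compares with earlier ones as follows.
\begin{enumerate}
\item The proof in \cite{johnson}, which is the only one we know of under Condition \ref{cond:clc} alone,
runs a birth and death chain with invariant law $V$. Both sides of \eqref{eq:lsi} are differentiated along
the semigroup. The derivatives are compared by means of a $\Gamma_2$-type identity and a two-variable
inequality, and ergodicity is used to integrate over all time. Our proof also has one elementary inequality
at its centre, namely \eqref{eq:young}. It needs no Markov chain, no $\Gamma_2$ calculation, no ergodic
theorem and no differentiation of infinite series. Every sum is finite until the last step, so no
regularity of $f$ is needed.
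\item For the Poisson law $V = \Pi_\lambda$ of mean $\lambda$, we can take $c = 1/\lambda$, and
\eqref{eq:lsi} is Wu's inequality \cite{wu}, which sharpens a result of Bobkov and Ledoux \cite{bobkov}.
Other proofs of this case use the $M/M/\infty$ queue \cite{chafai}, thinning \cite{yu} or the
Poisson--F\"{o}llmer process \cite{aryan}.
\item If $V$ is ultra-log-concave (ULC), meaning that $x!\,V(x)$ is log-concave, then Condition
\ref{cond:clc} holds with $c = V(0)/V(1)$. For such $V$, L\'{o}pez-Rivera and Shenfeld \cite{lopez} prove
\eqref{eq:lsi} by transporting Wu's inequality from Poisson space, and improve $1/c$ to $-\log V(0)$ (we do
not recover this improvement). Chen and Wang \cite{chenwang} obtain a weighted inequality for ULC laws, in
any dimension, by Poisson stochastic localization. These results do not contain Theorem \ref{thm:lsi}: for
example, $V(x) \propto 1/(x+1)!$ is $1$-log-concave but is not ULC.
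\item The inequality of \cite{caputo} has the larger summand
$V(x) (f(x+1) - f(x)) \log (f(x+1)/f(x))$. This weaker statement has also been proved by intertwining
\cite{chafaijoulin} and, on finite intervals, by an analysis of extremal functions \cite{cms}.
\end{enumerate}
\end{remark}

The closest earlier work in method is \cite{cordero}, from which we take the plan of bounding $\log f$
pointwise and then integrating by parts. The use of a pointwise inequality whose error terms cancel on
integration is familiar from the calculus of variations, and appears in the proof of the Gaussian
log-Sobolev inequality by Adams and Clarke \cite{adams}. The ingredients which we believe to be new are
Lemma \ref{lem:mass} and the recursion \eqref{eq:recursion}, which together replace the transport map. In
Section \ref{sec:extension} we extend them to finite supports and to weights.

\section{The transport argument for continuous spaces} \label{sec:cont}

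This section sketches the argument of \cite{cordero} on $\re$, ignoring regularity. It serves only as
motivation, and is not used later. Let $d\mu = e^{-U} dx$ be a probability measure with
$U'' \geq c = 1/\lambda$, and suppose that $\int f \, d\mu = 1$. Write the increasing map which sends
$f \, d\mu$ to $\mu$ as $x \mapsto x - \lambda \theta(x)$, so that
$f e^{-U} = e^{-U(x - \lambda \theta)} (1 - \lambda \theta')$. Since $U'' \geq c$ and $\log z \leq z-1$,
\begin{equation} \label{eq:contpoint}
\log f \leq \lambda \left( U' \theta - \theta' - \frac{\theta^2}{2} \right).
\end{equation}
Multiplying by $f$, integrating by parts and maximizing over $\theta$ gives
$$ \Ent_\mu(f) \leq \lambda \int \left( f' \theta - \frac{f \theta^2}{2} \right) d\mu
\leq \frac{\lambda}{2} \int \frac{(f')^2}{f} \, d\mu. $$
On $\Z_+$ there is usually no map sending one given law to another. However, the map was only needed to
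supply some $\theta$ satisfying \eqref{eq:contpoint}. With $r_x$ in the role of $e^{\theta(x)}$, the
discrete counterpart of \eqref{eq:contpoint} is
$$ \log f(x) \leq \lambda \left( \frac{V(x-1)}{V(x)} \log r_x + 1 - r_{x+1} \right). $$
For $x \geq 1$ we can achieve equality here simply by solving for $r_x$ in terms of $r_{x+1}$. This leaves
one inequality to check, at $x=0$, and the next section provides it.

\section{A telescoping inequality} \label{sec:telescope}

Let $V$ satisfy Condition \ref{cond:clc}, and write $\lambda = 1/c$ and $b(x) = \lambda V(x-1)/V(x)$. Then
\begin{equation} \label{eq:b}
b(0) = 0, \qquad b(x+1) \geq b(x) + 1, \qquad V(x) b(x) = \lambda V(x-1).
\end{equation}

\begin{lemma} \label{lem:mass}
Given positive numbers $r_0, \ldots, r_{N+1}$ with $r_{N+1} = 1$, define
$g(x) = r_x^{b(x)} e^{\lambda (1 - r_{x+1})}$ for $0 \leq x \leq N$. Then
$$ \sum_{x=0}^N V(x) g(x) \geq \sum_{x=0}^N V(x). $$
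\end{lemma}

\begin{proof}
Write $w(t) = e^{\lambda(1-t)}$ and $I(\beta, r) = \int_1^r t^\beta w(t) \, dt$. For each $r > 0$, the
function $I(\beta,r)$ is non-decreasing in $\beta$. (If $r < 1$ the integrand decreases with $\beta$, but
the integral runs backwards.)

Let $\beta \geq 0$ and $r, s > 0$. Since $w$ is decreasing, whichever of $r$ and $s$ is larger we have
$$ (r^\beta - s^\beta) w(s) \geq \int_s^r \beta t^{\beta-1} w(t) \, dt. $$
Adding the identity $s^\beta w(s) - 1 = \int_1^s ( \beta t^{\beta-1} - \lambda t^\beta ) w(t) \, dt$, we
obtain
\begin{equation} \label{eq:young}
r^\beta w(s) - 1 \geq \beta I(\beta-1, r) - \lambda I(\beta, s).
\end{equation}
Now put $T(x) = \lambda V(x) I(b(x), r_{x+1})$ for $0 \leq x \leq N$, and $T(-1) = 0$. By \eqref{eq:young},
\eqref{eq:b} and the monotonicity of $I$,
\begin{equation} \label{eq:telescope}
V(x) (g(x) - 1) \geq \lambda V(x-1) I(b(x) - 1, r_x) - T(x) \geq T(x-1) - T(x).
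\end{equation}
Summed over $0 \leq x \leq N$, the right-hand side gives $-T(N)$, which is zero since $r_{N+1} = 1$.
\end{proof}

\section{Proof of the log-Sobolev inequality, Theorem \ref{thm:lsi}} \label{sec:prooflsi}

For $u, v > 0$ write $\Psi(u,v) = v \log (v/u) - v + u \geq 0$, so that the right-hand side of
\eqref{eq:lsi} is $\lambda \sum_x V(x) \Psi(f(x), f(x+1))$. Taking $z = ru/v$ in $\log z \leq z - 1$ shows
that
\begin{equation} \label{eq:legendre}
v \log r + u (1 - r) \leq \Psi(u,v) \qquad \mbox{for all $r > 0$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
Fix $N \geq 1$ and let $m_N = \sum_{x=0}^N V(x) f(x) \big/ \sum_{x=0}^N V(x)$. Set $r_0 = r_{N+1} = 1$ and,
noting that $b(x) > 0$ for $x \geq 1$, define in turn
\begin{equation} \label{eq:recursion}
r_x = \left( \frac{f(x)}{m_N} \, e^{\lambda (r_{x+1} - 1)} \right)^{1/b(x)}
\qquad \mbox{for $x = N, N-1, \ldots, 1$.}
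\end{equation}
With this choice, the function $g$ of Lemma \ref{lem:mass} equals $f/m_N$ on $\{1, \ldots, N\}$. The lemma
says that $\sum_{x=0}^N V(x) g(x) \geq \sum_{x=0}^N V(x) f(x)/m_N$, and cancelling the equal terms leaves
$g(0) \geq f(0)/m_N$. Hence $f/m_N \leq g$ on all of $\{0, \ldots, N\}$, and so
\begin{align}
\sum_{x=0}^N V(x) f(x) \log \frac{f(x)}{m_N}
& \leq \sum_{x=0}^N V(x) f(x) \bigl( b(x) \log r_x + \lambda (1 - r_{x+1}) \bigr) \nonumber \\
& = \lambda \sum_{x=0}^{N-1} V(x) \bigl( f(x+1) \log r_{x+1} + f(x) (1 - r_{x+1}) \bigr) \nonumber \\
& \leq \lambda \sum_{x=0}^{N-1} V(x) \Psi(f(x), f(x+1)). \label{eq:finite}
\end{align}
Here the equality uses $V(x) b(x) = \lambda V(x-1)$ and $r_{N+1} = 1$, and the last step is
\eqref{eq:legendre}.

It remains to let $N \to \infty$, and we may assume that the right-hand side of \eqref{eq:lsi} is finite.
The left-hand side of \eqref{eq:finite} equals $\sum_{x=0}^N V(x) \Psi(m_N, f(x))$, which is at least
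$V(0) \Psi(m_N, f(0))$. Since $\Psi(m, f(0)) \to \infty$ as $m \to \infty$, the sequence $m_N$ is bounded.
Thus $\mu_{V,f}$ is finite and $m_N \to \mu_{V,f}$. As $f \log f$ is bounded below, the left-hand side of
\eqref{eq:finite} tends to $\Ent_V(f)$, which proves \eqref{eq:lsi}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:young} is a form of Young's inequality for monotone functions, and
\eqref{eq:legendre} is the usual Legendre duality for the Poisson rate function. The Poisson case also
explains the choice of $I$. If $V = \Pi_\lambda$, then $b(x) = x$ and
$$ \lambda V(x) I(x,s) = \sum_{y=0}^x \Pi_\lambda(y) - \sum_{y=0}^x \Pi_{\lambda s}(y), $$
as can be seen by differentiating in $s$. So $T(x)$ is the net mass which crosses from $x$ to $x+1$ when
the Poisson mean is multiplied by $r_{x+1}$. This change of mean takes the place of the translation in
Section \ref{sec:cont}.
\end{remark}

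\section{Extension to finite supports and weights} \label{sec:extension}

The proof works equally well if the constant $\lambda$ is replaced by a non-increasing function.

\begin{proposition} \label{prop:weighted}
Let $V$ be a probability mass function whose support $S$ is $\Z_+$ or $\{0, \ldots, M\}$. Suppose that
$a, b : S \to [0,\infty)$ satisfy $b(0) = 0$ and, for all $x \geq 0$ with $x+1 \in S$,
$$ a(x+1) \leq a(x), \qquad b(x+1) \geq b(x) + 1, \qquad V(x+1) b(x+1) = V(x) a(x). $$
Then every $f : S \to (0,\infty)$ satisfies
$$ \Ent_V(f) \leq \sum_{x \geq 0 :\; x+1 \in S} V(x) a(x) \Psi(f(x), f(x+1)). $$
\end{proposition}

\begin{proof}
For $\alpha \geq 0$, let $I_\alpha(\beta, r) = \int_1^r t^\beta e^{\alpha(1-t)} \, dt$. Considering
$r \geq 1$ and $r < 1$ separately, we see that this is non-decreasing in $\beta$ and non-increasing in
$\alpha$. Fix $N \in S$ and positive $r_0, \ldots, r_{N+1}$ with $r_{N+1} = 1$, and put
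$$ g(x) = r_x^{b(x)} e^{a(x) (1 - r_{x+1})}, \qquad T(x) = V(x) a(x) I_{a(x)}(b(x), r_{x+1}),
\qquad T(-1) = 0. $$
Inequality \eqref{eq:young} holds for any $\lambda \geq 0$. Taking $\lambda = a(x)$ there gives, for
$0 \leq x \leq N$,
$$ V(x) (g(x) - 1) \geq V(x) b(x) I_{a(x)}(b(x) - 1, r_x) - T(x) \geq T(x-1) - T(x), $$
so the conclusion of Lemma \ref{lem:mass} holds for this $g$. Choosing $r_x$ by \eqref{eq:recursion} with
$a(x)$ in place of $\lambda$, we again find that $f/m_N \leq g$. This gives \eqref{eq:finite} with the
factor $a(x)$ inside the last sum in place of $\lambda$. Finally, take $N = M$, or let $N \to \infty$ as
before.
\end{proof}

\begin{example} \mbox{ }
\begin{enumerate}
\item Suppose that $V$ has support $\{0, \ldots, M\}$ and satisfies \eqref{eq:clc} for $x < M$. Taking
$a \equiv 1/c$ and $b(x) = V(x-1)/(c V(x))$ gives \eqref{eq:lsi} for every positive $f$, with the sum
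restricted to $x < M$. A finite-support version was suggested in \cite[Remark 6.2]{johnson}.
\item If $V$ is ULC with support $S$, we may take $b(x) = x$ and $a(x) = (x+1) V(x+1)/V(x)$, to obtain
$$ \Ent_V(f) \leq \sum_{x \geq 0 :\; x+1 \in S} (x+1) V(x+1) \Psi(f(x), f(x+1)). $$
This is the one-dimensional case of the weighted inequality of Chen and Wang
\cite[Theorem 4.22]{chenwang}.
\end{enumerate}
\end{example}

The recursion \eqref{eq:recursion} relies on the ordering of $\Z_+$, and we do not know whether it has a
useful analogue for dependent coordinates on $\Z_+^d$.

\begin{thebibliography}{99}

\bibitem{adams} R.~A. Adams and F.~H. Clarke.
Gross's logarithmic Sobolev inequality: a simple proof.
{\em Amer. J. Math.}, 101:1265--1269, 1979.

\bibitem{aryan} S.~Aryan, P.~L\'{o}pez-Rivera and Y.~Shenfeld.
Improvement of Wu's logarithmic Sobolev inequality via the Poisson--F\"{o}llmer process.
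arXiv:2410.06117, 2024.

\bibitem{bakry} D.~Bakry and M.~\'{E}mery.
Diffusions hypercontractives.
In {\em S\'{e}minaire de Probabilit\'{e}s XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem{bobkov} S.~G. Bobkov and M.~Ledoux.
On modified logarithmic Sobolev inequalities for Bernoulli and Poisson measures.
{\em J. Funct. Anal.}, 156:347--365, 1998.

\bibitem{caputo} P.~Caputo, P.~Dai~Pra and G.~Posta.
Convex entropy decay via the Bochner--Bakry--Emery approach.
{\em Ann. Inst. Henri Poincar\'{e} Probab. Stat.}, 45:734--753, 2009.

\bibitem{cms} P.~Caputo, F.~M\"{u}nch and J.~Salez.
Entropy and curvature: beyond the Peres--Tetali conjecture.
arXiv:2401.17148, 2024.

\bibitem{chafai} D.~Chafa\"{\i}.
Binomial-Poisson entropic inequalities and the $M/M/\infty$ queue.
{\em ESAIM Probab. Stat.}, 10:317--339, 2006.

\bibitem{chafaijoulin} D.~Chafa\"{\i} and A.~Joulin.
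Intertwining and commutation relations for birth--death processes.
{\em Bernoulli}, 19:1855--1879, 2013.

\bibitem{chenwang} Z.~Chen and S.~Wang.
High-dimensional ultra-log-concave distributions.
arXiv:2609.23994, 2026.

\bibitem{cordero} D.~Cordero-Erausquin.
Some applications of mass transport to Gaussian-type inequalities.
{\em Arch. Ration. Mech. Anal.}, 161:257--269, 2002.

\bibitem{johnson} O.~Johnson.
A discrete log-Sobolev inequality under a Bakry--\'{E}mery type condition.
{\em Ann. Inst. Henri Poincar\'{e} Probab. Stat.}, 53:1952--1970, 2017. arXiv:1507.06268.

\bibitem{lopez} P.~L\'{o}pez-Rivera and Y.~Shenfeld.
The Poisson transport map.
arXiv:2407.02359, 2024.

\bibitem{wu} L.~Wu.
A new modified logarithmic Sobolev inequality for Poisson point processes and several applications.
{\em Probab. Theory Related Fields}, 118:427--438, 2000.

\bibitem{yu} Y.~Yu.
Monotonic convergence in an information-theoretic law of small numbers.
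{\em IEEE Trans. Inform. Theory}, 55:5412--5422, 2009.

\end{thebibliography}

\end{document}
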